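\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ut}{\underline\theta}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Classification for a fractional critical Neumann problem]{Classification of solutions to the fractional critical Neumann problem in high-dimensional halfspaces}
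\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Laplacian, nonlocal Neumann condition, uniqueness, nondegeneracy, Wiener--Hopf factorization.}

\begin{abstract}
Let~$s\in(0,1)$ be arbitrary. We show that, in every sufficiently large dimension~$n$, the problem
$$(-\Delta)^s u=u^{\frac{n+2s}{n-2s}}\ \text{ in }\R^n_+,\qquad \mathcal N_su=0\ \text{ in }\R^n_-$$
has exactly one positive solution of finite energy, up to dilations and horizontal translations, and that this solution is nondegenerate. Its local counterpart is half of a bubble. The nonlocal solution instead carries the energy of an entire bubble, up to an exponentially small error whose rate we identify.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}
This paper is concerned with the classification of the solutions of
\begin{equation}\label{pb}
\begin{cases}(-\Delta)^su=u^{p}&\text{in }\R^n_+,\\ \mathcal N_su=0&\text{in }\R^n_-,\end{cases}
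\qquad p:=\frac{n+2s}{n-2s}.
\end{equation}
Here~$s\in(0,1)$, $\R^n_\pm:=\{X\in\R^n:\pm X_n>0\}$, and
$$\mathcal N_su(X):=c_{n,s}\int_{\R^n_+}\frac{u(X)-u(Y)}{|X-Y|^{n+2s}}\,dY$$
is the nonlocal normal derivative of~\cite{DRV}. We write~$q:=p+1$, $\alpha:=\frac{n-2s}2$, $Q(\R^n_+):=\R^{2n}\setminus(\R^n_-)^2$, and
$$\cE(u,\phi):=\frac{c_{n,s}}2\iint_{Q(\R^n_+)}\frac{(u(X)-u(Y))(\phi(X)-\phi(Y))}{|X-Y|^{n+2s}}\,dX\,dY.$$
The constant~$c_{n,s}$ is the one for which the same integral over~$\R^{2n}$ has symbol~$|\xi|^{2s}$. The energy space~$\cD$ consists of the functions on~$\R^n$ with~$u\in L^q(\R^n_+)$ and~$\cE(u):=\cE(u,u)<+\infty$. By a \emph{solution} of~\eqref{pb} we mean a nonnegative~$u\in\cD\setminus\{0\}$ such that~$\cE(u,\phi)=\int_{\R^n_+}u^p\phi$ for all~$\phi\in\cD$.

Solutions are obtained by minimizing
\begin{equation}\label{SDEF}
\mathfrak S_s:=\inf_{u\in\cD}\frac{\cE(u)}{\|u\|^2_{L^q(\R^n_+)}}.
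\end{equation}
Musina and Nazarov~\cite{MN} showed that a minimizer exists if~$\mathfrak S_s$ is smaller than the Sobolev constant~$\mathfrak S_s^\star$ of the whole space. This strict inequality was proved for all~$n>2s$ by DelaTorre, Dipierro, Pistoia and Valdinoci~\cite{DDPV} and by Cinti, Talluri and Weth~\cite{CTW}.

Our main results say that, in high dimension, there is no other solution, of any energy or Morse index.

\begin{theorem}\label{UNIQ}
For every~$s\in(0,1)$ there exists~$n_s$ with the following property. If~$n\ge n_s$ and~$U$ is a solution of~\eqref{pb}, then every solution has the form~$\rho^{\alpha}U(\rho(X-X_0))$, with~$\rho>0$ and~$X_0\in\partial\R^n_+$.
\end{theorem}

\begin{theorem}\label{NONDEG}
For~$n\ge n_s$, the functions~$\phi\in\cD$ that solve weakly
\begin{equation}\label{lin}
(-\Delta)^s\phi=pU^{p-1}\phi\ \text{ in }\R^n_+,\qquad\mathcal N_s\phi=0\ \text{ in }\R^n_-
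\end{equation}
are precisely the linear combinations of~$\partial_1U,\dots,\partial_{n-1}U$ and~$X\cdot\nabla U+\alpha U$.
\end{theorem}

\begin{corollary}\label{COR}
For~$n\ge n_s$, the minimizer in~\eqref{SDEF} is unique up to dilations, horizontal translations and multiplication by constants.
\end{corollary}

We also determine the size of the energy gap.

\begin{theorem}\label{GAP}
Let
\begin{equation}\label{ut}
\ut=\ut(s):=\frac{\sqrt\pi\,\Gamma(1+s)}{2\,\Gamma(s+\frac12)}\in\Big(\frac12,1\Big).
\end{equation}
There exists~$\theta_s\in[\ut,1)$ such that
$$\lim_{n\to+\infty}\frac1n\log\Big(1-\frac{\mathfrak S_s}{\mathfrak S_s^\star}\Big)=\frac{\log\theta_s}{2s}.$$
\end{theorem}

The ratio between the energy of~$U$ and that of a whole-space bubble is~$(\mathfrak S_s/\mathfrak S_s^\star)^{n/(2s)}$. It equals~$\frac12$ for the classical Neumann problem. By Theorem~\ref{GAP} it tends to~$1$ for every~$s<1$, so our regime is not a perturbation of the local problem.

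In the whole space, extremals and positive solutions were classified in~\cite{Lieb,CGS,CLO}, and the fractional bubble is nondegenerate by~\cite{DdPS}. When~$s=1$, even reflection transfers the whole-space theory to the halfspace. For~$s<1$ this is not possible, no formula for~$U$ is known, and the extension method of~\cite{FLS} does not make the boundary condition local. Solutions of the linear problem may even oscillate at the boundary~\cite{DRVW}. We know of no uniqueness or nondegeneracy theorem for~\eqref{pb} in the literature. The closest results are those of Liu and Tan~\cite{LT}, on the axial symmetry of decaying solutions, and of Dipierro, Medina and Valdinoci~\cite{DMV}, who prove uniqueness and nondegeneracy of the ground states of the subcritical Schr\"odinger equation when~$s$ is close to~$1$.

Our proofs rest on a linear problem in one variable. Let
\begin{equation}\label{k}
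k(z):=\frac{\sin\pi s}{\pi}\int_1^{+\infty}e^{-t|z|}(t^2-1)^s\,dt,\qquad\kappa(z):=\frac{c_{1,s}}{2s\,|z|^{2s}},
\end{equation}
so that~$k$ is the kernel of~$(1-\partial_x^2)^s$. The boundary layer of~\eqref{pb}, as~$n\to+\infty$, is described by
\begin{equation}\label{layer}
(1-\partial_x^2)^sw=\theta w\ \text{ for }x>0,\qquad\kappa(x)w(x)=\int_0^{+\infty}k(x-y)w(y)\,dy\ \text{ for }x<0.
\end{equation}
For~$\theta=(1-\lambda^2)^s$ and~$\lambda\in(0,1)$, this problem has a unique solution that behaves as~$e^{\lambda x}+R(\theta)e^{-\lambda x}$ at~$+\infty$ (see Lemma~\ref{BASIC}). The decisive fact is that the zeros of the reflection coefficient~$R$ are transversal.

\begin{theorem}\label{TRANS}
If~$\theta\in[\ut,1)$ and~$R(\theta)=0$, then~$R'(\theta)<0$. Hence~$R$ has at most one zero in~$[\ut,1)$.
\end{theorem}

This zero exists, and it is the number~$\theta_s$ of Theorem~\ref{GAP}.

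To pass from Theorem~\ref{TRANS} to the main results, we use conformal invariance to reduce~\eqref{pb} to the halfline. We then show that the difference of two solutions is controlled by its values in the boundary layer. There, a first integral forces~$R(\theta)=0$, while two distinct solutions would also force~$R'(\theta)=0$.

Exponential weights and first integrals are familiar tools in spatial dynamics; see~\cite{FS,BS} for nonlocal equations. A Hamiltonian argument was recently used in~\cite{JLX} to classify singular solutions of the boundary Yamabe equation, and normalized differences of solutions also appear in~\cite{DMV}. The proof of Theorem~\ref{TRANS} combines a Wiener--Hopf factorization of the type used in~\cite{Kw} with the Markov--Krein identity~\cite{VYT}.

\subsection{Questions left open}
The threshold~$n_s$ comes from a compactness argument. We do not estimate it, and we do not prove that it is bounded as~$s$ varies. We expect Theorems~\ref{UNIQ} and~\ref{NONDEG} to hold for all~$n>2s$, but low dimensions are not covered here.

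The study of the critical Neumann problem in bounded domains proposed in~\cite[Section~1.2]{DDPV} depends on the halfspace profile. For~$n\ge n_s$ this profile is now unique, and Theorem~\ref{NONDEG} gives the invertibility on which a Lyapunov--Schmidt construction of boundary peaks would be based.

\subsection{Organization of the paper}
The reduction to one variable is carried out in Section~\ref{S.red}. Section~\ref{S.trans} contains the proof of Theorem~\ref{TRANS}, and Section~\ref{S.main} those of Theorems~\ref{UNIQ} and~\ref{NONDEG}. Corollary~\ref{COR} and Theorem~\ref{GAP} follow in Section~\ref{S.gap}. The appendix provides kernel bounds, a Harnack inequality, a compactness lemma and the first integral.

\section{A useful reduction to the halfline}\label{S.red}

From now on~$s$ is fixed and~$n$ is large. Constants do not depend on~$n$ unless we say otherwise. Let
$$N:=\frac n2-1,\qquad\Lambda_n:=4^s\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2},\qquad c_n:=\frac{c_{1,s}N^{2s}}{\Lambda_n},$$
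and note that~$c_n\to c_{1,s}$. For~$z>0$ we set
\begin{gather*}
S_n(z):=N\sinh\frac zN,\qquad P_n(z):=\int_z^{+\infty}e^{-r}\Big(2N^2\cosh\frac rN-2N^2\cosh\frac zN\Big)^sdr,\\
k_n(z):=\frac{c_nP_n(z)}{P_n(0)\,S_n(z)^{1+2s}},\qquad\kappa_n(z):=\frac{c_n}{2s\,S_n(z)^{2s}},\\
d_n:=-\kappa_n'-k_n\ge0,\qquad m_n(z):=\int_z^{+\infty}d_n.
\end{gather*}
We extend~$k_n,\kappa_n,m_n$ evenly. With~$Q:=\R^2\setminus(-\infty,0)^2$, let~$H_n$ be the Hilbert space of functions on~$\R$ defined by the form
$$E_n(v):=\int_0^{+\infty}v^2+\frac12\iint_Q(v(x)-v(y))^2k_n(x-y)\,dx\,dy+\int_{-\infty}^0m_nv^2.$$
We allow~$n=\infty$, and then drop the index. In this case~$S(z)=z$, $P(z)=\int_z^{+\infty}e^{-r}(r^2-z^2)^sdr$, and~$k,\kappa$ are as in~\eqref{k}.

Suppose that~$\varphi z\in H_n$ for all~$\varphi\in C^\infty_c(\R)$ and that~$e^{-|x|}z\in L^1(\R)$. We write~$\cL_nz=f$ if~$E_n(z,\varphi)=\int_\R f\varphi$ for all such~$\varphi$. Let~$\one_\pm$ be the indicators of the two halflines. The equation~$\cL_nz=\one_+f$ gives
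$$A_nz(x):=z(x)+\mathrm{p.v.}\int_\R(z(x)-z(y))k_n(x-y)\,dy=f(x)\quad\text{for }x>0,$$
where~$A=(1-\partial_x^2)^s$, together with
\begin{equation}\label{ext}
\kappa_n(x)z(x)=\int_0^{+\infty}k_n(x-y)z(y)\,dy\quad\text{for }x<0.
\end{equation}
We will often use the algebraic identity
\begin{equation}\label{cacc}
E_n(\varphi z)=E_n(z,\varphi^2z)+\frac12\iint_Q(\varphi(x)-\varphi(y))^2z(x)z(y)k_n(x-y)\,dx\,dy.
\end{equation}

We regard~$\R^n_+$ as the hyperbolic space. Its isometries are the M\"obius maps~$\Phi$ preserving~$\R^n_+$, and they act on functions by~$u\mapsto|\det\Phi'|^{1/q}\,u\circ\Phi$. We call~$u$ \emph{radial} if it is invariant under the isometries that fix~$e_n$.

\begin{lemma}\label{CONF}
The isometries preserve~$\cE$. Moreover, the formula
\begin{equation}\label{uv}
u(X)=\Lambda_n^{\frac1{p-1}}\Big(\frac2{|X+e_n||X-e_n|}\Big)^{\alpha}v\Big(N\log\frac{|X+e_n|}{|X-e_n|}\Big)
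\end{equation}
identifies~$H_n$ with the radial functions in~$\cD$. For one and the same constant~$C_n$, we have~$\cE(u)=C_nE_n(v)$ and~$\int_{\R^n_+}|u|^q=C_n\int_0^{+\infty}|v|^q$.
\end{lemma}

\begin{proof}
Any~$u\in\cD$ is the sum of the even extension of~$u|_{\R^n_+}$, which lies in~$\dot H^s(\R^n)$ (see~\cite[Appendix~A]{DDPV}), and of a function in~$L^2(\R^n_-,|X_n|^{-2s}dX)$. So smooth functions with compact support away from a given finite set are dense in~$\cD$. In the same way, $C^\infty_c(\R)$ is dense in~$H_n$.

Let~$h$ be one of the two functions chosen below, and let~$g$ be smooth with compact support away from the singularities of~$h$. Then
\begin{equation}\label{gs}
\begin{split}
\cE(hg)={}&\frac{c_{n,s}}2\iint_{Q(\R^n_+)}\frac{h(X)h(Y)(g(X)-g(Y))^2}{|X-Y|^{n+2s}}\,dX\,dY\\
&+\int_{\R^n_+}g^2h\,(-\Delta)^sh+\int_{\R^n_-}g^2h\,\mathcal N_sh.
\end{split}
\end{equation}
Note also that~$c_{n,s}\int_{\R^n_+}|X-Y|^{-n-2s}dY=\kappa(X_n)$ for~$X\in\R^n_-$.

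First take~$h=|X|^{-2\alpha}$. The substitution~$Y\mapsto Y/|Y|^2$ gives
$$c_{n,s}\int_{\R^n_+}\frac{h(Y)\,dY}{|X-Y|^{n+2s}}=\frac{\kappa(X_n/|X|^2)}{|X|^{n+2s}}=h(X)\kappa(X_n),$$
that is, $\mathcal N_sh=0$. Thus the last two terms of~\eqref{gs} vanish, and the first one equals~$\cE(g(X/|X|^2))$. This is the invariance under the unit inversion, which generates the isometries together with the obvious Euclidean symmetries.

Next we use the coordinates~$X=J\,(\omega',\sinh\tau)$, with~$(\tau,\omega)\in\R\times S^{n-1}$ and~$J:=(\cosh\tau-\omega_n)^{-1}$. They satisfy
$$|X\pm e_n|^2=2Je^{\pm\tau},\qquad dX=J^nd\tau\,d\omega,\qquad|X-\tilde X|^2=2J\tilde J(\cosh(\tau-\tilde\tau)-\omega\cdot\tilde\omega),$$
and the isometries fixing~$e_n$ act orthogonally on~$\omega$. The function~$h=J^{-\alpha}$ is a Kelvin transform of~$|X|^{-\alpha}$, so~$(-\Delta)^sh=\Lambda_nJ^{-2s}h$. In~$\R^n_-$,
$$\mathcal N_sh=J^{-2s}h\Big(\kappa(\sinh\tau)-\int_{|\tau|}^{+\infty}K\Big),\qquad K(\tau):=\int_{S^{n-1}}\frac{c_{n,s}\,d\omega}{(2\cosh\tau-2\omega_1)^{\frac n2+s}}.$$
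We insert this in~\eqref{gs}, extend the identity by density, and take~$g=v(N\tau)$. The claim follows once we know that~$K(\tau)=N\Lambda_nk_n(N\tau)$.

For~$\tau>0$, $K$ is a multiple of~$e^{-(\frac n2+s)\tau}\,{}_2F_1(\frac n2+s,1+s;\frac n2;e^{-2\tau})$; this is the kernel of~\cite{DDGW}. By Euler's transformation and integral formula, it is a multiple of
$$\frac{e^{-(N-s)\tau}}{\sinh^{1+2s}\tau}\int_0^1t^{N-s-1}(1-t)^s(1-e^{-2\tau}t)^sdt=\frac{2^s}{\sinh^{1+2s}\tau}\int_\tau^{+\infty}e^{-Nr}(\cosh r-\cosh\tau)^sdr,$$
where~$t=e^{\tau-r}$. The constant is fixed by~$K(\tau)\sim c_{1,s}\tau^{-1-2s}$ as~$\tau\to0$.
\end{proof}

The next lemma uses the integral form of the moving plane method, as in~\cite{CLO}. Compare~\cite{LT}, and~\cite{FJW} for the regional fractional Laplacian.

\begin{lemma}\label{SYM}
After a dilation and a horizontal translation, every solution~$U$ is radial. The space~$\mathcal Z$ spanned by the functions listed in Theorem~\ref{NONDEG} consists of solutions of~\eqref{lin} in~$\cD$. If~$U$ is radial, so is every solution of~\eqref{lin} orthogonal to~$\mathcal Z$.
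\end{lemma}

\begin{proof}
Let~$\bar X$ be the reflection of~$X$ across the boundary of~$\Sigma_t:=\{X_1>t\}$. The kernel~$\mathcal K$ of~$\cE$ satisfies~$\mathcal K(\bar X,\bar Y)=\mathcal K(X,Y)\ge\mathcal K(X,\bar Y)$ on~$\Sigma_t\times\Sigma_t$. Therefore, if~$U_t(X):=U(\bar X)$ and~$\psi:=(U-U_t)^+\one_{\Sigma_t}$,
$$\cE(\psi)\le\cE(U-U_t,\psi)\le\frac p{\mathfrak S_s}\|U\|^{p-1}_{L^q(\R^n_+\cap\{\psi>0\})}\,\cE(\psi).$$
So~$\psi=0$ for all~$t$ in a maximal interval~$[t_0,+\infty)$, and~$t_0$ is finite because~$U\in L^q(\R^n_+)$. Suppose that~$U\not\equiv U_{t_0}$. The strong maximum principle for odd supersolutions~\cite{JW} gives~$U<U_{t_0}$ a.e.\ in~$\Sigma_{t_0}\cap\R^n_+$. Then the above norm of~$U$ tends to zero as~$t\to t_0$, against maximality. Hence~$U$ is even about~$\{X_1=t_0\}$ and nonincreasing in~$X_1>t_0$.

The isometries that leave~$U$ invariant preserve the finite measure~$U^qdX$ on~$\R^n_+$. They therefore have bounded orbits and a common fixed point, which we move to~$e_n$. Any hyperbolic hyperplane through~$e_n$ can be mapped to~$\{X_1=0\}$ by an isometry fixing~$e_n$. The transformed solution is even about some plane~$\{X_1=t_0\}$, and~$t_0=0$ since this reflection must fix~$e_n$. Thus~$U$ is radial.

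The difference quotients~$\phi_h$ of~$U$ in the direction~$e_1$ solve linear equations whose potentials converge to~$pU^{p-1}$ in~$L^{n/(2s)}(\R^n_+)$. By compactness, the weak limits of~$\phi_h/\cE(\phi_h)^{1/2}$ are nonzero. Since~$\phi_h\to\partial_1U$ in distributions, $\cE(\phi_h)$ is bounded, and~$\partial_1U\in\cD$ solves~\eqref{lin}. The space~$\mathcal Z$ is tangent to the orbit of~$U$, and it is spanned by the images of~$\partial_1U$ under the isometries fixing~$e_n$. This gives the second claim.

Finally, we minimize~$\cE(\phi)/\int_{\R^n_+}U^{p-1}\phi^2$ among functions that are odd in~$X_1$. Replacing~$\phi$ by~$|\phi|\operatorname{sign}X_1$ does not increase the quotient, and lowers it if~$\phi$ changes sign in~$\Sigma_0\cap\R^n_+$. By the strong maximum principle, every minimizer has a strict sign there. So the first eigenvalue is simple, and its eigenfunction is~$\partial_1U$, which has one sign. If~$\phi\perp\mathcal Z$ solves~\eqref{lin}, its odd part is then a multiple of~$\partial_1U$, and so it vanishes. The same holds for every hyperplane through~$e_n$.
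\end{proof}

It remains to study the positive solutions~$v\in H_n$ of
\begin{equation}\label{1d}
\cL_nv=\one_+v^p.
\end{equation}
This equation is subcritical, so the usual truncation argument shows that~$v$ is bounded, with a bound depending on~$v$. By interior regularity for~\eqref{pb}, $v$ and the solutions of the linearized equation are smooth in~$(0,+\infty)$.

\section{Proof of Theorem~\ref{TRANS}}\label{S.trans}

Let~$\theta\in(0,1]$, $\lambda:=\sqrt{1-\theta^{1/s}}$ and~$\cL^\theta z:=\cL z-\theta\one_+z$, so that~\eqref{layer} is understood as~$\cL^\theta w=0$. We fix a smooth~$\chi:\R\to[0,1]$ with~$\chi=0$ on~$(-\infty,1]$ and~$\chi=1$ on~$[2,+\infty)$, and we write
$$\hat f(\tau):=\int_\R e^{-\tau x}f(x)\,dx,\qquad|z|_j:=\|z\|_{L^2(j,j+1)}.$$
We call~$z$ \emph{moderate} if~$|z|_j\le Ce^{\gamma j}$ for some~$\gamma<1$ and all~$j\ge0$. The notation~$z\simeq\tilde z$ means that~$e^{\gamma x}(z-\tilde z)\in H^s(1,+\infty)$ for all~$\gamma<1$. With~$\cP$ as in Lemma~\ref{HAM}, we set
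$$\cH_\theta[z]:=\int_1^2\Big(\cP[z,z]-\frac\theta2z^2\Big).$$

\begin{lemma}\label{BASIC}
Let~$\theta<1$.
\begin{itemize}
\item[(i)] The moderate solutions of~$\cL^\theta z=0$ are the multiples of a positive function~$w_\theta\simeq e^{\lambda x}+R(\theta)e^{-\lambda x}$. The difference~$w_\theta-e^{\lambda x}$ is bounded, and both~$w_\theta$ and its expansion are~$C^1$ in~$\theta$.
\item[(ii)] Suppose that~$(1-\chi)z\in H$, $z\simeq ae^{\lambda x}+be^{-\lambda x}$ and~$\cL^\theta z=f$, where~$e^{\gamma|x|}f\in L^1(\R)$ for some~$\gamma>\lambda$. Then
\begin{equation}\label{green}
\int_\R fw_\theta=D_\theta\,(b-aR(\theta)),\qquad D_\theta:=2s\lambda(1-\lambda^2)^{s-1}.
\end{equation}
\item[(iii)] $\cH_\theta[w_\theta]=C_\theta R(\theta)$, with~$C_\theta$ positive and continuous in~$\theta$.
\end{itemize}
If~$\theta=1$, a nonnegative moderate solution with~$\cH_1[z]=0$ vanishes identically.
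\end{lemma}

\begin{proof}
Let~$z$ be a moderate solution, with~$\theta\le1$. Then
$$g(x):=(A-\theta)(\chi z)(x)=\mathrm{p.v.}\int_\R(\chi(x)-\chi(y))z(y)k(x-y)\,dy$$
is locally in~$H^{-s}$ and is~$O(e^{-|x|})$ at infinity. For~$\Re\tau$ close to~$1^-$ we have~$\widehat{\chi z}=\hat g/((1-\tau^2)^s-\theta)$. In the strip~$|\Re\tau|<1$ the denominator vanishes only at~$\pm\lambda$. Shifting the line of inversion gives~$z\simeq ae^{\lambda x}+be^{-\lambda x}$ if~$\theta<1$, and~$z\simeq a+bx$ if~$\theta=1$.

For~$\theta<1$ the form of~$\cL^\theta$ is coercive on~$H$. We have
\begin{equation}\label{f0}
f_0:=\cL^\theta(\chi e^{\lambda x})=O(e^{-|x|}),\qquad m(x)\ge c(1+|x|)^{-2s}.
\end{equation}
Hence there is~$\eta_0\in H$ with~$\cL^\theta\eta_0=-f_0$, and it is~$C^1$ in~$\theta$. Set~$w_\theta:=\chi e^{\lambda x}+\eta_0$. Its expansion is~$C^1$ in~$\theta$ by the inversion formula. Testing with~$(\pm\eta_0-M)^+$ for large~$M$ shows that~$\eta_0$ is bounded. Testing with~$w_\theta^-$ and using Lemma~\ref{HAR} shows that~$w_\theta>0$. For any moderate solution~$z$, the function~$z-aw_\theta$ belongs to~$H$ by its expansion and~\eqref{ext}, so it vanishes. This proves~(i).

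For~(ii), let~$\varphi:=1-\chi(\cdot-\rho)$. We test the two equations with~$\varphi w_\theta$ and~$\varphi z$ and subtract:
$$\int_\R\varphi fw_\theta=\frac12\iint_Q(\varphi(x)-\varphi(y))\big(z(x)w_\theta(y)-w_\theta(x)z(y)\big)k(x-y)\,dx\,dy.$$
As~$\rho\to+\infty$, the right-hand side tends to~$(b-aR)\int_\R t\sinh(\lambda t)k(t)\,dt=(b-aR)D_\theta$.

By Lemma~\ref{HAM}, $\cP[z,z]-\frac\theta2z^2$ is constant where~$Az=\theta z$. Evaluating it at~$+\infty$, we may replace a solution by its principal part. For~$e^{\pm\lambda x}$ this constant is a multiple of~$e^{\pm2\lambda x}$, hence zero. So~$\cH_\theta[w_\theta]=4R(\theta)\cH_\theta[\cosh\lambda x]$, and evaluation at~$x=0$ shows that the last factor is positive.

For~$\theta=1$ the same argument gives~$\cH_1[z]=-cb^2$ with~$c>0$. If~$b=0$, then~\eqref{cacc} with~$\varphi=1-\chi(\cdot/\rho)$ yields~$\int_{-\infty}^0mz^2\le C/\rho$. Thus~$z=0$ for~$x<0$, and~\eqref{ext} forces a nonnegative~$z$ to vanish.
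\end{proof}

We will use the Markov--Krein identity in the following form, see~\cite{VYT}. To a finite measure~$\nu$ of mass~$M$ there corresponds a random probability measure~$\mathsf D$, its Dirichlet process. If~$\inf f>0$ and~$\log f\in L^1(\nu)$, then~$\int f\,d\mathsf D$ is a.s.\ finite and
\begin{equation}\label{MK}
\EE\Big[\Big(\int f\,d\mathsf D\Big)^{-M}\Big]=\exp\Big(-\int\log f\,d\nu\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TRANS}]
Let~$\theta\in[\ut,1)$ satisfy~$R(\theta)=0$, and put~$w:=w_\theta$. It is convenient to vary the mass of the operator instead of~$\theta$. For~$\ell$ close to~$\lambda$, let~$\mu:=\sqrt{1+\ell^2-\lambda^2}$. A dot denotes the derivative in~$\ell$ at~$\ell=\lambda$. From Step~2 on, we take~$\ell=\lambda$ and~$\mu=1$ except when forming such derivatives.\medskip

\noindent{\bf Step 1. Factorization of the symbol.}
Let~$\nu$ be the positive measure on~$(0,+\infty)$, of mass~$1-s$, with~$\nu((0,r))=\frac1\pi\arg(1-e^{-i\pi s}r^s)$. Then
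$$\log\frac{\zeta^s-1}{\zeta-1}=-\int\log(\zeta+r)\,d\nu(r).$$
Indeed, both sides are holomorphic off~$(-\infty,0]$, have the same jump across the cut, and equal~$(s-1)\log\zeta+o(1)$ at infinity. Taking~$\zeta=(\mu^2-\tau^2)/(1-\lambda^2)$ and~$t_r:=\sqrt{\mu^2+(1-\lambda^2)r}$, we find
\begin{equation}\label{fact}
\Psi(\tau):=\frac{(\mu^2-\tau^2)^s-\theta}{\ell^2-\tau^2}=\omega(\tau)\omega(-\tau),\qquad\omega(\tau):=\exp\Big(-\int\log(\tau+t_r)\,d\nu\Big).
\end{equation}
At infinity, in closed sectors avoiding the negative axis, $\omega\sim\tau^{s-1}$ and~$\dot\omega/\omega=O(1/|\tau|)$.

Let~$Z:=\int t_r\,d\mathsf D(r)$, with~$\mathsf D$ the Dirichlet process of~$\nu$. Then~$Z\ge\mu$ and~$0\le\dot Z\le\lambda$. By~\eqref{MK}, $\omega(\tau)=\EE(\tau+Z)^{s-1}$. Setting~$\sigma(t):=\frac{\sin\pi s}\pi(t^2-\mu^2)^s$, we deduce that
\begin{equation}\label{stj}
\omega(\tau)=\int_\mu^{+\infty}\frac{\varpi(t)}{t+\tau}\,dt,\qquad\varpi(t)=\frac{\sin\pi s}\pi\,\EE\big[(t-Z)^{s-1}\one_{\{Z<t\}}\big]=\frac{\sigma(t)}{(t^2-\ell^2)\omega(t)}.
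\end{equation}
The last expression is obtained from the jump of~$\Psi(\tau)/\omega(-\tau)$ across the negative axis.\medskip

\noindent{\bf Step 2. The equation in Laplace variables.}
Let
$$F_\pm(t):=\int_0^{+\infty}e^{-tx}w(\pm x)\,dx,\qquad\cF(t):=(t-\lambda)F_+(t),\qquad\cG(t):=(t+\lambda)F_-(t).$$
The function~$w$ is bounded on~$(-\infty,0)$, and bounded away from zero on~$(-1,0)$ by Lemma~\ref{HAR}. Therefore
\begin{equation}\label{Gb}
c\le\cG(t)\le C\quad\text{and}\quad|\cG'(t)|\le C/t\qquad\text{for }t\ge1.
\end{equation}
We claim that
\begin{equation}\label{WH}
g(\tau):=\omega(\tau)\cF(\tau)=\int_1^{+\infty}\frac{\cG(t)\varpi(t)}{t+\tau}\,dt.
\end{equation}

For~$\tau>0$, define~$\varphi$ by~$\hat\varphi(\zeta)=1/((\zeta+\lambda)(\zeta+\tau)\omega(\zeta))$. It is supported in~$[0,+\infty)$ and decays exponentially. By~\eqref{fact} and~\eqref{stj}, the transform of~$(A-\theta)\varphi$ is
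$$\frac{(\lambda-\zeta)\omega(-\zeta)}{\zeta+\tau}=\frac{(\tau+\lambda)\omega(\tau)}{\zeta+\tau}-\int_1^{+\infty}\frac{t-\lambda}{t+\tau}\,\frac{\varpi(t)}{t-\zeta}\,dt.$$
The functions~$1/(\zeta+\tau)$ and~$1/(t-\zeta)$ are the transforms of~$\one_+e^{-\tau x}$ and~$\one_-e^{tx}$, so~$(A-\theta)\varphi\in L^1(\R)$. The bounded function~$w-e^{\lambda x}$ is annihilated by~$A-\theta$ in~$(0,+\infty)$. After a one-sided mollification of~$\varphi$, we see that it is orthogonal to~$(A-\theta)\varphi$. That is,
$$(\tau+\lambda)\,\omega(\tau)\,\frac{\cF(\tau)-1}{\tau-\lambda}=\int_1^{+\infty}\frac{t-\lambda}{t+\tau}\,\frac{\cG(t)-1}{t+\lambda}\,\varpi(t)\,dt.$$
Since~$R(\theta)=0$, the function~$\cF$ is holomorphic for~$\Re\tau>-1$. Taking~$\tau=-\lambda$ gives~$\int\frac{\cG-1}{t+\lambda}\varpi\,dt=0$. Now we multiply the identity by~$\frac{\tau-\lambda}{\tau+\lambda}$ and use
$$\frac{(\tau-\lambda)(t-\lambda)}{(\tau+\lambda)(t+\tau)}=\frac{t+\lambda}{t+\tau}-\frac{2\lambda}{\tau+\lambda}.$$
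This yields~\eqref{WH}. In particular, $c\le\cF\le C$ on~$[1,+\infty)$.\medskip

\noindent{\bf Step 3. The functions~$\cF$ and~$\cG$ cannot decrease quickly.}
For a positive function~$f$ on~$[1,+\infty)$, let~$\beta[f](t):=-(t+1)f'(t)/f(t)$. We claim that
\begin{equation}\label{cone}
\beta[\cF]\le b\quad\text{and}\quad\beta[\cG]\le b,\qquad\text{where }b:=\frac s2+\frac{1-\lambda}{2\lambda}.
\end{equation}
We will prove two implications, for every~$b'\ge b$:
\begin{align}
\beta[\cG]\le b'\quad&\Longrightarrow\quad\sup\beta[\cF]<b',\label{impA}\\
\beta[\cF]\le b'\quad&\Longrightarrow\quad\beta[\cG]\le b'.\label{impB}
\end{align}
By~\eqref{Gb} and~\eqref{impA}, $\sup\beta[\cF]$ is finite. If it were at least~$b$, choosing it as~$b'$ would give a contradiction. So~\eqref{cone} follows from the two implications.

To prove~\eqref{impA}, let~$\mathsf D'$ be the Dirichlet process of the probability measure~$\nu+s\delta_{\infty}$, and define~$\mathsf t=\mathsf t(\tau)\ge1$ by
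$$\frac1{\mathsf t+\tau}=\int\frac{d\mathsf D'(r)}{t_r+\tau}.$$
Formula~\eqref{MK} with~$f=\frac{t_r+a}{t_r+\tau}$ gives~$\EE\frac{\mathsf t+\tau}{\mathsf t+a}=\frac{\omega(a)}{\omega(\tau)}$ for all~$a>0$. By uniqueness of the Stieltjes transform, $\mathsf t(\tau)$ has density~$\frac{\varpi(t)}{(t+\tau)\omega(\tau)}$. Thus~\eqref{WH} reads~$\cF(\tau)=\EE\,\cG(\mathsf t(\tau))$. By the Cauchy--Schwarz inequality and~$t_r\ge1$,
$$0\le\mathsf t'(\tau)=(\mathsf t+\tau)^2\int\frac{d\mathsf D'}{(t_r+\tau)^2}-1\le\frac{\mathsf t-1}{\tau+1}.$$
Together with~\eqref{Gb} and~$\beta[\cG]\le b'$, this gives
$$b'\cF(\tau)+(\tau+1)\cF'(\tau)\ge\EE\big[(b'-\beta[\cG]^+)\,\cG\big](\mathsf t)\ge c\,\EE\big(b'-\beta[\cG](\mathsf t)\big).$$
For~$M$ large and all~$\tau\ge1$,
$$\int_{2\tau}^{M\tau}\frac{b'-\beta[\cG]}{t+1}\,dt=b'\log\frac{M\tau+1}{2\tau+1}+\log\frac{\cG(M\tau)}{\cG(2\tau)}\ge1.$$
On this interval the density of~$\mathsf t(\tau)$ is at least~$c_M/(t+1)$. So the last expectation has a positive lower bound independent of~$\tau$, and~\eqref{impA} follows.

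We turn to~\eqref{impB}. Put~$\e:=1-\lambda$, $T:=t+1$, $\delta:=s-b'$ and~$a:=s+\delta$. By~\eqref{ext} and~\eqref{k},
$$F_-(t)=C\int_0^{+\infty}\frac{x^s(x+2)^s\,\cF(x+1)}{(x+\e)(x+T)^{1+2s}}\,dx.$$
Hence~$-F_-'/F_-$ is the mean of the decreasing function~$\frac{1+2s}{x+T}$, weighted by the integrand. By assumption, $(x+2)^{b'}\cF(x+1)$ is nondecreasing. By Chebyshev's inequality, the mean can only increase if~$\cF(x+1)$ is replaced by~$(x+2)^{-b'}$. Let~$F_0$ be the resulting function. Since~$\beta[\cG]\le\beta[F_-]-1\le\beta[F_0]-1$, it suffices to show that
$$T^{1+b'}F_0=C\int_0^{+\infty}\frac{y^{a-1}\phi(Ty)}{(1+y)^{1+2s}}\,dy,\qquad\phi(x):=\frac{x^{1-\delta}(x+2)^\delta}{x+\e},$$
is nondecreasing in~$T$. Its derivative has the sign of
\begin{equation}\label{sgn}
\int_0^{+\infty}x^aB(x)\,\frac{(1+2/x)^\delta}{(x+T)^{1+2s}}\,dx,\qquad B(x):=\frac\e{(x+\e)^2}-\frac{2\delta}{(x+\e)(x+2)}.
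\end{equation}
The function~$B$ has the sign of~$(\e-2\delta)x+2\e(1-\delta)$, so we are done if~$\e\ge2\delta$.

Suppose that~$\e<2\delta$. Since~$\e-2\delta\ge\frac{1-\lambda^2}\lambda-s\ge\ut^{1/s}-s$, Lemma~\ref{NUM} gives~$s<\frac13$. Now~$B$ changes sign once, from positive to negative, and the last factor in~\eqref{sgn} is decreasing. It is therefore enough to check that
$$\int_0^{+\infty}x^aB(x)\,dx=\frac{2^a\pi}{\sin\pi a}\Big(ah^a-\delta\,\frac{1-h^a}{1-h}\Big)\ge0,\qquad h:=\frac\e2.$$
We have~$h<\delta\le\frac s2<\frac16$ and~$3\delta\le a\le\frac{3s}2$, so the bracket is at least~$\frac\delta5(21h^a-6)$. Also, $h\ge\frac{1-\lambda^2}4$, so that~$h^a\ge(4^{-s}\ut)^{3/2}>\frac27$ by Lemma~\ref{NUM}. This proves~\eqref{impB}.\medskip

\noindent{\bf Step 4. A formula for~$R'(\theta)$.}
Let~$\Omega(t):=(t+\ell)\varpi(t)=\frac{\sigma(t)}{(t-\ell)\omega(t)}$, and let~$Y:=gF_-$, which does not depend on~$\ell$. We claim that
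\begin{equation}\label{der}
-s\lambda\theta D_\theta\,R'(\theta)=\int_1^{+\infty}\dot\Omega(t)\,Y(t)\,dt.
\end{equation}

Let~$w^\ell(x):=w_{\theta\mu^{-2s}}(\mu x)$ and~$k^\mu(z):=\mu^{1+2s}k(\mu z)$. Since~$\kappa$ is homogeneous and~$\int_\R(k-k^\mu)=\mu^{2s}-1$, scaling gives
$$E(w^\ell,\varphi)+\iint_Q(k-k^\mu)(x-y)\,w^\ell(y)\varphi(x)\,dx\,dy=\theta\int_0^{+\infty}w^\ell\varphi.$$
As in Lemma~\ref{BASIC}, $w^\ell$ and its expansion are~$C^1$ in~$\ell$. Hence
$$\dot w\simeq xe^{\lambda x}-2s\lambda\theta R'(\theta)e^{-\lambda x}.$$
The derivative of~$k-k^\mu$ is
$$j(z):=\int_1^{+\infty}\frac{2s\lambda\,\sigma(t)}{t^2-1}e^{-t|z|}\,dt,\qquad\hat j(\tau)=2s\lambda(1-\tau^2)^{s-1}=(\lambda^2-\tau^2)\dot\Psi+2\lambda\Psi.$$

The locally Lipschitz function~$\psi(x):=\one_+(x)\int_0^xe^{\lambda(x-y)}w(y)\,dy$ satisfies~$\psi\simeq(x+c_0)e^{\lambda x}$ for some~$c_0$, and~$\hat\psi=F_+/(\tau-\lambda)$. Then~$z:=\dot w-\psi+c_0w$ solves~$\cL^\theta z=-f_1-f_2$, where
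$$f_1:=(A-\theta)\psi+j*(\one_+w),\qquad f_2:=\one_+\,\big(j*(\one_-w)\big).$$
We have
$$\hat f_1=\big((\lambda^2-\tau^2)\dot\Psi+(\lambda-\tau)\Psi\big)F_+.$$
By~\eqref{WH}, this function is holomorphic in the strip~$|\Re\tau|<1$ and in sectors around the imaginary axis, where it is~$O(|\tau|^{2s-2})$. It is thus a symbol of negative order on each vertical line of the strip, and~$e^{\gamma|x|}f_1\in L^1(\R)$ for~$\gamma<1$. So~\eqref{green} applies:
\begin{equation}\label{der1}
2s\lambda\theta D_\theta\,R'(\theta)=\int_\R(f_1+f_2)w.
\end{equation}

The exponential representations of~$k$ and~$j$ give
\begin{equation}\label{der2}
\int_{-\infty}^0f_1w+\int_\R f_2w=\int_1^{+\infty}\Big(\frac{4s\lambda}{t^2-1}-\frac1{t-\lambda}\Big)\sigma F_+F_-\,dt.
\end{equation}
For~$\gamma\in(\lambda,1)$, Parseval's formula gives
$$\int_0^{+\infty}f_1w=\frac1{2\pi i}\int_{\Re\tau=\gamma}\Big(\frac{\dot\omega}\omega(\tau)+\frac{\dot\omega}\omega(-\tau)-\frac1{\tau-\lambda}\Big)g(\tau)g(-\tau)\,d\tau.$$
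Each term is~$O(|\tau|^{2s-3})$. The first two have the same integral, as we see by moving the line to~$\Re\tau=0$. We replace the second by the first, write~$g(-\tau)=\int\frac{\cG\varpi}{t-\tau}\,dt$, and close the contour to the right. Since~$g\,\cG\varpi=\sigma F_+F_-$,
\begin{equation}\label{der3}
\int_0^{+\infty}f_1w=\int_1^{+\infty}\Big(\frac{2\dot\omega}\omega-\frac1{t-\lambda}\Big)\sigma F_+F_-\,dt.
\end{equation}
Finally,
$$\sigma F_+F_-=\Omega Y\qquad\text{and}\qquad\frac{\dot\Omega}\Omega=\frac1{t-\lambda}-\frac{2s\lambda}{t^2-1}-\frac{\dot\omega}\omega.$$
So~\eqref{der} follows from~\eqref{der1}, \eqref{der2} and~\eqref{der3}.\medskip

\noindent{\bf Step 5. The sign of~$R'(\theta)$.}
By~\eqref{stj}, for smooth and rapidly decreasing~$f$,
$$\int_\mu^{+\infty}\Omega f\,dt=\frac{\sin\pi s}\pi\,\EE\int_0^{+\infty}x^{s-1}(x+Z+\ell)\,f(x+Z)\,dx.$$
We differentiate in~$\ell$, take~$f=e^{-t/\rho}Y$, and let~$\rho\to+\infty$. Put~$\Pi:=(t+\lambda)Y=\omega\cF\cG$. Since~$\dot\Omega=O(t^{s-1})$ and~$Y,\Pi'=O(t^{s-2})$ at infinity, dominated convergence gives
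$$\int_1^{+\infty}\dot\Omega Y\,dt=\frac{\sin\pi s}\pi\,\EE\int_0^{+\infty}x^{s-1}\big(Y+\dot Z\,\Pi'\big)(x+Z)\,dx.$$
By~\eqref{fact} we have~$\beta[\omega]\le1-s$, so~\eqref{cone} yields~$\beta[\Pi]\le1-s+2b=1/\lambda$. As~$0\le\dot Z\le\lambda$, it follows that, for~$t\ge1$,
$$Y+\dot Z\,\Pi'\ge Y-\frac{\Pi}{t+1}=\frac{1-\lambda}{t+1}\,Y>0.$$
By~\eqref{der}, we conclude that~$R'(\theta)<0$.
\end{proof}

\section{Proof of Theorems~\ref{UNIQ} and~\ref{NONDEG}}\label{S.main}

By Lemmas~\ref{CONF} and~\ref{SYM}, we have to show that, for large~$n$, equation~\eqref{1d} has at most one positive solution in~$H_n$, and that its linearization has trivial kernel.

\begin{proof}[Proof of Theorems~\ref{UNIQ} and~\ref{NONDEG}]
Let~$v_n$ be positive solutions of~\eqref{1d} along a sequence~$n\to+\infty$, and let~$V_n:=v_n^{p-1}$. We pass to subsequences without mention. Note that~$p\to1$.\medskip

\noindent{\bf Step 1. The potential varies slowly.}
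For integers~$j\ge0$, let~$\Theta_n(j):=\inf_{(j,j+1)}V_n$. Testing~\eqref{1d} with~$\varphi^2/v_n$ gives Picone's inequality
\begin{equation}\label{picone}
\int V_n\varphi^2\le E_n(\varphi)\qquad\text{for }\varphi\in C_c^\infty(0,+\infty),
\end{equation}
so that~$\Theta_n\le C$. By Lemma~\ref{HAR}, $\int_j^{j+1}v_n\le C\inf_{(j-1,j+2)}v_n$. Hence consecutive values of~$\Theta_n$ have ratio at most~$C^{p-1}$. By Jensen's inequality, we also get~$\int_j^{j+1}(V_n/\Theta_n(j))^{4/s}\le C^{p-1}$, where the integrand is at least~$1$. Therefore
\begin{equation}\label{slow}
\sup_{j\ge0}\Big(|\Theta_n(j+1)-\Theta_n(j)|+\|V_n-\Theta_n(j)\|_{L^{4/s}(j,j+1)}\Big)\longrightarrow0.
\end{equation}

\noindent{\bf Step 2. A lower bound at the boundary.}
We claim that
\begin{equation}\label{bdry}
\liminf_{n\to+\infty}\Theta_n(0)\ge\ut.
\end{equation}
We use inward translations, in the spirit of~\cite{Sav}. Write~$v=v_n$. Then~$E_n(v)=\int_0^{+\infty}\mathsf e(x)\,dx$, where
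$$\mathsf e(x):=(1-m_n(0))v(x)^2+\int_0^{+\infty}\Big((v(x)-v(x-z))^2k_n(z)+v(x-z)^2d_n(z)\Big)dz.$$
For~$a>0$, let~$g:=v(\cdot+a)-v$ and~$\delta(a):=\|g\|_{L^2(0,+\infty)}$. We have~$E_n(v(\cdot+a))=E_n(v)-\int_0^a\mathsf e$. The equation and Taylor's formula then give
\begin{equation}\label{shift}
E_n(g)+\int_0^a\mathsf e=-2\int_0^{+\infty}v^pg\le\frac2q\int_0^av^q+C_v\,\delta(a)^2,
\end{equation}
where~$C_v$ depends on~$v$. Consequently,
$$2\delta(a)-\delta(2a)\le\|g(\cdot+a)-g\|_{L^2(0,+\infty)}\le Ca^sE_n(g)^{1/2}\le C_va^s\big(\sqrt a+\delta(a)\big).$$
So~$\delta(a)\le\frac23\delta(2a)+C_va^{s+1/2}$ for small~$a$. Since~$\frac23<2^{-1/2}$, iteration gives~$\delta(a)^2=o(a)$.

Let~$\iota:=\inf_{(0,1)}v>0$. As~$q>2$, \eqref{shift} provides arbitrarily small points~$x_n>0$ with~$\mathsf e(x_n)\le v(x_n)^q$. We take~$x_n\le\iota/\sup v$. Minimizing the integrand of~$\mathsf e$ with respect to~$v(x_n-z)$, and using Lemmas~\ref{KER} and~\ref{NUM}, we obtain
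$$V_n(x_n)\ge1-m_n(0)+\int_0^{+\infty}\frac{k_nd_n}{k_n+d_n}\ge\ut-o(1).$$

It remains to bound~$t_n:=v(x_n)/\iota$, because~$V_n(x_n)=t_n^{p-1}\Theta_n(0)$. For~$x>0$ and~$y\in(0,1)$ we have~$k_n(x+y)\le Cy^{-1-2s}k_n(x+3)$. By~\eqref{ext} and Lemma~\ref{HAR}, this gives~$v(-y)\le C\iota/y$. So~$v(x_n-z)\le v(x_n)/2$ for~$z\in(C/t_n,1)$. If~$t_n$ is large, we deduce that
$$c\,t_n^{2s}\le\frac{\mathsf e(x_n)}{v(x_n)^2}\le V_n(x_n)\le C\,t_n^{p-1}.$$
Thus~$t_n\le C$, and~\eqref{bdry} follows.\medskip

\noindent{\bf Step 3. Absence of deep valleys.}
Let~$L_n$ be the largest integer with~$\Theta_n(L_n)\ge\frac13$. It exists by~\eqref{bdry} and because~$v_n\in L^2(0,+\infty)$, and it diverges by~\eqref{slow}. We claim that, for large~$n$,
\begin{equation}\label{shape}
\Theta_n(j)\ge\tfrac14\ \text{ for }j\le L_n,\qquad\Theta_n(j)\le\tfrac13\ \text{ for }j>L_n.
\end{equation}
Otherwise, by~\eqref{slow}, $v=v_n$ attains its minimum over~$(0,L_n+1)$ at a point~$a$ with~$V_n(a)<\frac14$, whose distance from the endpoints diverges. For fixed~$\rho\ge3$ and large~$n$,
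$$(v(x)-v(a))(v(y)-v(a))\ge-v(a)\big(v(x)\one_{\{|y-a|>\rho\}}+v(y)\one_{\{|x-a|>\rho\}}\big).$$
By~\eqref{first} and Lemmas~\ref{KER} and~\ref{HAR},
$$\frac{v(a)^q}q\ge\frac{v(a)^2}2-v(a)\int_\R k_n(|x-a|+\rho)\,v(x)\,dx\ge\Big(\frac12-Ce^{-\rho}\Big)v(a)^2.$$
For large~$\rho$ this contradicts~$V_n(a)<\frac14$.\medskip

\noindent{\bf Step 4. Control from the boundary layer.}
Fix~$\gamma\in(0,1)$ with~$(1-\gamma^2)^s<\frac14$. Let~$W_n$ be any potentials that satisfy~\eqref{slow} and~\eqref{shape}, for some uniformly bounded~$\Theta_n\ge0$ and some~$L_n$. Set
$$\|z\|_n:=\sup_{j\ge0}e^{-\gamma\min\{j,L_n\}}|z|_j.$$
Suppose that~$\cL_nz_n=\one_+(W_nz_n+f_n)$, with~$\|z_n\|_n\le1$ and~$\|f_n\|_n\to0$. We claim that
\begin{equation}\label{conf}
\text{if }|z_n|_j\to0\text{ for each }j\ge0,\text{ then }\|z_n\|_n\to0.
\end{equation}
If not, there are integers~$a_n\to+\infty$ with~$e^{-\gamma\min\{a_n,L_n\}}|z_n|_{a_n}\ge c$. By Lemma~\ref{CPT}, the functions~$e^{-\gamma\min\{a_n,L_n\}}z_n(a_n+\cdot)$ converge to some~$z\not\equiv0$ that solves~$Az=\vartheta z$ in~$\R$, where~$\vartheta=\lim\Theta_n(a_n)$.

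If~$a_n\le L_n$, then~$\vartheta\ge\frac14$ and~$|z|_j\le Ce^{\gamma j}$ for all~$j\in\mathbb Z$. So~$e^{-\gamma x}z$ is tempered, and its Fourier transform is annihilated by~$(1-(\gamma+i\xi)^2)^s-\vartheta$. This smooth function is nonreal for~$\xi\ne0$ and negative at~$\xi=0$. Hence~$z=0$. If~$a_n>L_n$, then~$\vartheta\le\frac13$ and~$z$ is tempered, and we conclude in the same way with~$(1+\xi^2)^s-\vartheta$. This contradiction proves~\eqref{conf}.\medskip

\noindent{\bf Step 5. The limit profile.}
Normalize by
$$w_n:=\frac{v_n}{\int_0^1v_n},\qquad\vartheta_n:=\Big(\int_0^1v_n\Big)^{p-1},\qquad\text{so that}\quad\cL_nw_n=\one_+\vartheta_nw_n^p.$$
By Steps~1 and~2, $\vartheta_n$ and~$\Theta_n(0)$ tend to the same limit~$\theta\ge\ut$. Passing to the limit in~\eqref{picone} and spreading out~$\varphi$, we see that~$\theta\le1$.

By Lemma~\ref{CPT} and~\eqref{conf}, $v_n/\|v_n\|_n$ converges to a nonzero nonnegative moderate solution of~$\cL^\theta z=0$. This solution is positive by Lemma~\ref{HAR}. Hence~$\|w_n\|_n\le C$, and~$w_n$ converges, in the sense of Lemma~\ref{CPT}, to a positive solution~$w$ with~$\int_0^1w=1$. Since~$\vartheta_nw_n^p=V_nw_n$, it follows from~\eqref{slow}, \eqref{loc} and the Sobolev inequality that
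\begin{equation}\label{wp}
\|w_n^p\|_n\le C\qquad\text{and}\qquad|w_n^p-w|_j\to0\ \text{ for each }j\ge0.
\end{equation}
Passing to the limit in~\eqref{first} gives~$\cH_\theta[w]=0$. By Lemma~\ref{BASIC},
$$\theta<1,\qquad w=\bar w_\theta:=\frac{w_\theta}{\int_0^1w_\theta},\qquad R(\theta)=0.$$
Solutions exist for every~$n>2s$ by~\cite[Theorem~1.1]{DDPV}. So~$R$ does vanish in~$[\ut,1)$, at a point~$\theta_s$ which is unique by Theorem~\ref{TRANS}. We have shown that, for every sequence of solutions,
\begin{equation}\label{lim}
\vartheta_n\to\theta_s\qquad\text{and}\qquad w_n\to w=\bar w_{\theta_s}.
\end{equation}

\noindent{\bf Step 6. Uniqueness.}
Suppose that~$\tilde v_n\ne v_n$ is a second sequence of solutions, and mark the corresponding objects with a tilde. Let~$z_n:=w_n-\tilde w_n$ and~$\e_n:=\vartheta_n-\tilde\vartheta_n$, which are not both zero. Subtracting the equations, and then the identities~\eqref{first}, we get
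\begin{equation}\label{diff}
\begin{gathered}
\cL_nz_n=\one_+(W_nz_n+\e_n\tilde w_n^p),\qquad\int_0^1z_n=0,\\
\cP_n[w_n+\tilde w_n,z_n]=\vartheta_n\xi_n^pz_n+\frac{\e_n}q\tilde w_n^q\quad\text{in }(0,+\infty).
\end{gathered}
\end{equation}
Here~$\xi_n$ lies between~$w_n$ and~$\tilde w_n$, and~$W_n$ lies between~$1$ and~$p$ times~$\vartheta_n\max\{w_n,\tilde w_n\}^{p-1}$. Thus~$W_n/\max\{V_n,\tilde V_n\}\to1$ uniformly. So Step~4 applies to~$W_n$, with~$\max\{\Theta_n,\tilde\Theta_n\}$ and~$\max\{L_n,\tilde L_n\}$.

We divide~\eqref{diff} by~$\|z_n\|_n+|\e_n|$. By~\eqref{wp} and Lemma~\ref{CPT}, the normalized pairs converge to some~$(z,\e)$, which is nonzero by~\eqref{conf}. The function~$z$ is moderate and satisfies
$$\cL^{\theta_s}z=\e\one_+w,\qquad\int_0^1z=0.$$
The function~$\e\,\partial_\theta\bar w_\theta|_{\theta=\theta_s}$ has the same properties, so it equals~$z$ by Lemma~\ref{BASIC}(i). In particular, $\e\ne0$. By Lemma~\ref{HAM}, the last identity in~\eqref{diff} passes to the limit:
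$$0=\int_1^2\Big(2\cP[w,z]-\theta_swz-\frac\e2w^2\Big)=\e\,\frac d{d\theta}\cH_\theta[\bar w_\theta]\Big|_{\theta=\theta_s}.$$
By Lemma~\ref{BASIC}(iii), this means that~$R'(\theta_s)=0$, which contradicts Theorem~\ref{TRANS}.\medskip

\noindent{\bf Step 7. Nondegeneracy.}
Suppose that~$\phi_n\in H_n\setminus\{0\}$ and~$\cL_n\phi_n=\one_+pV_n\phi_n$. Let
$$b_n:=\int_0^1\phi_n,\qquad z_n:=\phi_n-b_nw_n,\qquad\e_n:=(p-1)\vartheta_nb_n.$$
Again, $z_n$ and~$\e_n$ are not both zero. By~\eqref{first},
$$2\cP_n[w_n,z_n]=\vartheta_nw_n^p\phi_n-\frac{2b_n\vartheta_n}qw_n^q=\vartheta_nw_n^pz_n+\frac{\e_n}qw_n^q.$$
So~\eqref{diff} holds with~$\tilde w_n=\xi_n=w_n$ and~$W_n=pV_n$. The argument of Step~6 gives a contradiction.
\end{proof}

\section{Proof of Corollary~\ref{COR} and Theorem~\ref{GAP}}\label{S.gap}

\begin{proof}[Proof of Corollary~\ref{COR}]
A minimizer~$u$ cannot change sign, since otherwise~$\cE(|u|)<\cE(u)$. So it is a multiple of a solution of~\eqref{pb}, and Theorem~\ref{UNIQ} applies.
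\end{proof}

\begin{proof}[Proof of Theorem~\ref{GAP}]
Under~\eqref{uv}, the whole-space energy corresponds to the form of~$A_n$ on~$\R$. The radial whole-space extremals~\cite{Lieb} correspond to multiples of the translates of
$$B_n(x):=\ell_n^{\frac1{p-1}}\Big(\cosh\frac xN\Big)^{-\alpha},\qquad\ell_n:=\frac{\Gamma(\frac n2+s)}{\Lambda_n\Gamma(\frac n2-s)}\to1,$$
and~$A_nB_n=B_n^p$. Let~$M_n^\star:=\int_\R B_n^q=e^{o(n)}$. Let~$M_n:=\int_0^{+\infty}v_n^q$, where~$v_n$ is the solution of~\eqref{1d}. The two one-dimensional Sobolev constants are~$I_n:=M_n^{2s/n}$ and~$I_n^\star:=(M_n^\star)^{2s/n}$, and~$I_n/I_n^\star=\mathfrak S_s/\mathfrak S_s^\star$.

We have~$\|v\|^2_{L^2(0,+\infty)}\le E_n(v)$. Interpolating between~$L^2$ and a fixed Sobolev exponent gives~$I_n\ge e^{-C/n}$. Hence~$M_n^\star\ge M_n\ge c$.

For the upper bound, put~$\delta_n:=\int_0^1v_n$. By~\eqref{lim}, $\delta_n^2=\theta_s^{n/(2s)}e^{o(n)}$. We use~$\chi v_n$ as a competitor on the whole line. By~\eqref{cacc} and Step~5 above,
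$$I_n^\star\le\frac{E_n(\chi v_n)}{\|\chi v_n\|_{L^q}^2}\le\frac{M_n+C\delta_n^2}{(M_n-C\delta_n^2)^{2/q}}\le I_n(1+C\delta_n^2).$$
Thus~$1-I_n/I_n^\star\le\theta_s^{n/(2s)}e^{o(n)}$.

For the lower bound, take~$\theta<\theta_s$ close to~$\theta_s$, so that~$R(\theta)>0$. We translate~$B_n$ to the right so that~$\delta:=B_n(0)$ satisfies~$\delta^{p-1}=\theta$. Then~$B_n/\delta\to e^{\lambda x}$ smoothly on compact sets. By log-concavity, $B_n/\delta\le e^{\lambda_nx}$ with~$\lambda_n\to\lambda$. For~$\eta\in C_c^\infty(\R)$, let~$\varphi_n:=\chi B_n+\delta\eta$. By~\eqref{cacc} and dominated convergence,
$$E_n(\varphi_n)=M_n^\star+\delta^2(a_1+o(1)),\qquad\int_0^{+\infty}|\varphi_n|^q=M_n^\star+\delta^2(a_2+o(1)),$$
where, with~$f_0$ as in~\eqref{f0},
\begin{align*}
a_2&=\theta\int_0^{+\infty}(2\chi e^{\lambda x}\eta+\eta^2)-\theta\int_\R(1-\chi^2)e^{2\lambda x},\\
a_1-a_2&=\int_\R f_0\,(\chi e^{\lambda x}+2\eta)+E(\eta)-\theta\int_0^{+\infty}\eta^2.
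\end{align*}
As~$\eta\to w_\theta-\chi e^{\lambda x}$ in~$H$, the last expression tends to~$\int_\R f_0w_\theta$, which equals~$-D_\theta R(\theta)$ by~\eqref{green}. So we can fix~$\eta$ with~$a_1<a_2$. Since~$q\to2$, we obtain
$$1-\frac{I_n}{I_n^\star}\ge\frac{c\,\delta^2}{M_n^\star}=\theta^{n/(2s)}e^{o(n)}.$$
Letting~$\theta\nearrow\theta_s$ completes the proof.
\end{proof}

\begin{appendix}

\section{Auxiliary results}

\subsection{Kernel estimates}

\begin{lemma}\label{KER}
On~$(0,+\infty)$, the function~$e^zk_n(z)$ is decreasing and~$|k_n'|\le C(1+1/z)k_n$. The ratios~$k_n/k$, $k_n'/k'$ and~$\kappa_n/\kappa$ tend to~$1$ uniformly on bounded subsets of~$(0,+\infty)$. Moreover, $d_n\to d$ in~$L^1(0,+\infty)$.
\end{lemma}

\begin{proof}
We can write
$$P_n(z)=4^se^{-z}\int_0^{+\infty}e^{-r}S_n(r/2)^sS_n(z+r/2)^s\,dr.$$
The function~$S_n'/S_n$ is decreasing and lies between~$1/z$ and~$1/z+1/N$. Logarithmic differentiation and dominated convergence give all the claims but the last.

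Let~$\varrho_n:=P_n/P_n(0)$. We differentiate the definition of~$P_n$ and use~$2N^2(\cosh\frac rN-\cosh\frac zN)\ge r^2-z^2$. This gives~$|\varrho_n'|\le C|\varrho'|$ on~$(0,1)$, and so~$d_n\le C(d+z^{1-2s})$ there. The right-hand side is integrable by the next lemma. Finally, $\int_\rho^{+\infty}d_n\le\kappa_n(\rho)\le C\rho^{-2s}$.
\end{proof}

\begin{lemma}\label{NUM}
We have~$m(0)=\frac12$ and~$\frac12+\int_0^{+\infty}\frac{kd}{k+d}=\ut$. Moreover, $\ut\ge s^s$ if~$s\ge\frac13$, and~$(4^{-s}\ut)^{3/2}>\frac27$ if~$s\le\frac13$.
\end{lemma}

\begin{proof}
The function~$\varrho=P/P(0)$ is a multiple of~$z^{s+1/2}K_{s+1/2}(z)$, with~$K_{s+1/2}$ the Macdonald function. So~$\varrho(z)=\EE e^{-z^2/(4G)}$, where~$G$ has the Gamma law of shape~$s+\frac12$. Let~$G'$ be an independent copy of~$G$. For~$a>0$,
$$c_{1,s}\int_0^{+\infty}\frac{1-e^{-az^2/4}}{z^{1+2s}}\,dz=\frac{\Gamma(s+\frac12)}{2\sqrt\pi}\,a^s.$$
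In addition,
$$\EE\,G^{-s}=\frac{\sqrt\pi}{\Gamma(s+\frac12)},\qquad\EE\Big(\frac1G+\frac1{G'}\Big)^s=\frac{\pi\,\Gamma(1+s)}{\Gamma(s+\frac12)^2},$$
the latter by the independence of~$G+G'$ and~$G/(G+G')$. Since~$d=c_{1,s}z^{-1-2s}(1-\varrho)$ and~$d+\frac{kd}{k+d}=c_{1,s}z^{-1-2s}(1-\varrho^2)$, the two identities follow.

The function~$\ut(s)$ is increasing and log-concave, with~$\ut(0)=\frac12$, $\ut(\frac13)=0.7010\ldots$ and~$\ut(1)=1$, while~$s^s$ is log-convex. So the two inequalities need only be checked at the endpoints of the intervals. At~$s=\frac13$ we use~$3^{-1/3}<0.694$, $4^{-1/3}\cdot0.701>0.44$ and~$0.44^3>\frac4{49}$.
\end{proof}

\subsection{A weak Harnack inequality}
This is the usual nonlocal barrier argument, carried up to the boundary.

\begin{lemma}\label{HAR}
Let~$n$ be large or infinite, $z\ge0$, $\cL_nz\ge0$ and~$a\ge0$. Then
$$\int_Ik_n(|y-a|+3)\,z(y)\,dy\le C\inf_{(a-1,a+2)}z,$$
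where~$I=(0,+\infty)$. If~$a\ge3$, one can take~$I=\R$.
\end{lemma}

\begin{proof}
Take~$\varphi\in C_c^\infty((a-3,a+3),[0,1])$, equal to~$1$ on~$(a-1,a+2)$, with~$\varphi'(0)=0$ and with~$C^2$ norm bounded independently of~$a$. Then~$|\varphi(x)-\varphi(y)|\le C|x-y|^2$ for~$x<0<y$, and so~$\cL_n\varphi\le C$. Let~$T$ be the integral in the statement, and let~$\psi:=(t\varphi-z)^+$ with~$t>0$. We have
$$Ct\int\psi\ge E_n(t\varphi-z,\psi)\ge\iint_Q\psi(x)\,(z-t\varphi)^+(y)\,k_n(x-y)\,dx\,dy\ge(T-Ct)\int\psi.$$
So~$\psi=0$ whenever~$2Ct<T$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{CPT}
Let~$\cL_nz_n=\one_+(W_nz_n+f_n)$, with~$\sup_j\|W_n\|_{L^{4/s}(j,j+1)}\le C$. Then, for~$j\ge0$,
\begin{equation}\label{loc}
\|z_n\|_{H^s(j,j+2)}\le C\sum_{i\ge0}e^{-|i-j|}(|z_n|_i+|f_n|_i).
\end{equation}
Let~$a_n$ be integers, with~$a_n\equiv0$ or~$a_n\to+\infty$, and let~$I:=(0,+\infty)$ or~$I:=\R$ respectively. Assume that~$|z_n|_j+|f_n|_j\le Ce^{\gamma|j-a_n|}$ with~$\gamma<1$. Assume also that, on bounded subsets of~$I$, $W_n(a_n+\cdot)\to\vartheta\in\R$ in~$L^{4/s}$ and~$f_n(a_n+\cdot)\to f$ in~$L^2$.

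Then a subsequence of~$z_n(a_n+\cdot)$ converges in~$L^1(\R,e^{-|x|}dx)$, and in~$H^s$ on bounded subintervals of~$I$. The limit satisfies~$\cL z=\one_+(\vartheta z+f)$ in the first case, and~$Az=\vartheta z+f$ in the second.
\end{lemma}

\begin{proof}
The Neumann extension is bounded from~$L^2(0,+\infty)$ to~$L^2(-\infty,0)$, by~\cite[Lemma~2.1]{DDPV}. Together with~\eqref{ext} and Lemma~\ref{KER}, this gives
$$\|z_n\|_{L^2(-1,0)}+\|z_n\|_{L^\infty(-\infty,-1)}\le C\sum_{i\ge0}e^{-i}|z_n|_i.$$
We apply~\eqref{cacc} with a cutoff~$\varphi$ around~$(j,j+2)$. The term containing~$W_n$ is absorbed by the Sobolev inequality and interpolation. Thus~$E_n(\varphi z_n)^{1/2}$ is bounded by the right-hand side of~\eqref{loc}.

Let~$a_n\equiv0$. Along a subsequence, $\varphi z_n\rightharpoonup\varphi z$ in~$H$ for all cutoffs~$\varphi$. The convergence is strong in~$L^2$ on bounded subsets of~$I$, and, by~\eqref{ext}, in~$L^1(e^{-|x|}dx)$. The equation passes to the limit by Lemma~\ref{KER}. Now apply~\eqref{cacc} to~$z_n-z$. The double integral tends to zero. So does~$E_n(z_n,\varphi^2(z_n-z))$, by the equation, and so does~$E_n(z,\varphi^2(z_n-z))$, by Lemma~\ref{KER} and weak convergence. Hence~$E_n(\varphi(z_n-z))\to0$.

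If~$a_n\to+\infty$ the proof is the same, as the negative halfline contributes~$O(e^{(\gamma-1)a_n})$.
\end{proof}

\subsection{The first integral}
The following quantity is a Hamiltonian of the kind studied in~\cite{BS}.

\begin{lemma}\label{HAM}
Let~$\cP_n[v,z](a)$ be the symmetric bilinear form associated with
$$\cP_n[v,v](a):=\frac{v(a)^2}2+\iint_{\{y<a<x\}}|k_n'(x-y)|\,(v(x)-v(a))(v(y)-v(a))\,dx\,dy.$$
Where~$v$ and~$z$ are smooth, $2\cP_n[v,z]'=v'A_nz+z'A_nv$. For~$j\ge1$,
\begin{equation}\label{Pb}
\int_j^{j+1}|\cP_n[v,z]|\le C[v]_j[z]_j,\qquad[z]_j:=\|z\|_{H^s(j-1,j+2)}+\int_\R e^{-|x-j|}|z|\,dx.
\end{equation}
If~$[v_n-v]_1+[z_n-z]_1\to0$, then~$\int_1^2\cP_n[v_n,z_n]\to\int_1^2\cP[v,z]$.

Finally, if~$v\in H_n$ is a positive solution of~\eqref{1d} and~$\phi\in H_n$ solves the linearized equation, then
\begin{equation}\label{first}
\cP_n[v,v]=\frac{v^q}q\qquad\text{and}\qquad2\cP_n[v,\phi]=v^p\phi\qquad\text{in }(0,+\infty).
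\end{equation}
\end{lemma}

\begin{proof}
Suppose first that~$k_n'$ is truncated near the origin. The integrand vanishes for~$x=a$ and for~$y=a$, so the derivative of the double integral is
$$-v'(a)\iint_{\{y<a<x\}}|k_n'(x-y)|\,(v(x)+v(y)-2v(a))\,dx\,dy=v'(a)\int_\R(v(a)-v(x))k_n(x-a)\,dx.$$
Removing the truncation and polarizing, we obtain the first claim.

For~\eqref{Pb}, put~$t:=x-a$ and~$t':=a-y$. If~$t,t'<1$, then~$|k_n'(t+t')|\le C(tt')^{-\frac12-s}(t+t')^{-1}$, and we use Hilbert's inequality. Otherwise, $|k_n'(t+t')|\le Ce^{-t-t'}$. The convergence statement follows from the same bounds and Lemma~\ref{KER}.

In each identity of~\eqref{first}, the two sides have the same derivative. By~\eqref{Pb}, their integrals over~$(j,j+1)$ tend to zero as~$j\to+\infty$. Hence they coincide.
\end{proof}

\end{appendix}

\end{document}
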